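\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{Instability of periodic waves of arbitrary amplitude\\ of the two-fluid Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a warm plasma of moving electrons and ions, we prove that every non characteristic periodic traveling wave without mean current is spectrally and nonlinearly unstable, with infinitely many instability bubbles. This includes both Langmuir and ion-acoustic waves, and no amplitude, speed or mass ratio is excepted. The result follows from a criterion for periodic Hamiltonian systems of any size, which replaces the evaluation of exponentially small instability indices with a finite computation at one complex turning point.
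\end{abstract}

\maketitle

\section{Introduction}

This paper has two purposes. The first is to decide the stability of periodic electrostatic waves in a plasma where both electrons and ions move. The second is to provide a way of proving high-frequency instability for one given periodic wave of a Hamiltonian system, assumed neither small nor generic.

Both originate in the work of Noble, Rodrigues and Sun \cite{NRS}. For electrons moving through frozen ions, they proved that waves of small amplitude are unstable unless an index depending on the speed vanishes, and they suggested that the underlying mechanism is a general one.

\subsection{The two-fluid Euler--Poisson system}

We consider $n\geq2$ charged fluids on the line,
\begin{equation}\label{ep}
\partial_t\rho_a+\partial_x(\rho_au_a)=0,\qquad
\partial_tu_a+u_a\partial_xu_a+\frac{\partial_xP_a(\rho_a)}{\rho_a}=e_aE,\qquad
\partial_xE=\sum_{a=1}^ne_a\rho_a .
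\end{equation}
Species $a$ has mass density $\rho_a>0$, velocity $u_a$, charge-to-mass ratio $e_a\neq0$ and pressure $P_a(\rho)=T_a\rho^{\gamma_a}$, with $T_a>0$ and $\gamma_a\geq1$. The electron--ion plasma is the case $n=2$.

Given a smooth traveling wave of speed $V$ and period $X$, set $U_a=u_a-V$ and $c_a=\sqrt{P_a'(\rho_a)}$. The fluxes $J_a=\rho_aU_a$ are constant. We call \emph{mode} a pair $j=(a,f_j)$ with $f_j=\pm1$. Its speed in the frame of the wave is
\[
s_j=U_a+f_jc_a .
\]
The wave is \emph{non characteristic} if no $s_j$ has a zero. Each species is then either supersonic ($|U_a|>c_a$) or subsonic along the whole wave. The wave is \emph{current-free} if $\sum e_aJ_a=0$. This says that the current has zero mean, or equivalently that the wave satisfies Amp\`ere's law $\partial_tE+\sum e_a\rho_au_a=0$. Current-free waves are therefore exactly the longitudinal waves of the unmagnetized Euler--Maxwell system.

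We write $L$ for the linearization of \eqref{ep} in the co-moving frame, acting on $L^2(\R)$.

\begin{thm}\label{main}
Let $n=2$ and $1\leq\gamma_1,\gamma_2\leq5$. Every nonconstant, non characteristic, current-free periodic traveling wave of \eqref{ep} is unstable, in the following senses.
\begin{enumerate}
\item The set $\sigma(L)\cap\{\Re\lambda>0\}$ is unbounded and has infinitely many connected components.
\item There exist $\varepsilon_0,K>0$ and a real $W_0\in\bigcap_sH^s(\R)$, compatible with the last equation of \eqref{ep}, such that for all small $\varepsilon>0$ the initial perturbation $\varepsilon W_0$ reaches size $\varepsilon_0$ in $H^2(\R)$, under the nonlinear flow, before time $K|\log\varepsilon|$.
\end{enumerate}
\end{thm}

The theorem applies in particular to small long ion-acoustic waves, although the cnoidal waves of the Korteweg--de Vries equation that approximate them are stable \cite{BD,BdR}.

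Currents and further species are allowed under explicit nondegeneracy conditions. To a mode $j=(a,f_j)$ we attach the numbers
\begin{equation}\label{ta}
\tau_j=\int_0^X\frac{dx}{s_j},\qquad
\alpha_j=f_j\int_0^X\frac{e_a^2}{2c_a}\Big(\rho_a-\frac{(3-\gamma_a)^2}{16}\,\frac{E^2}{U_a^2-c_a^2}\Big)dx .
\end{equation}
A triple $(j,k,l)$ is \emph{alternating} if $\tau_j<\tau_k<\tau_l$ and $f_j=f_l=-f_k$. The conditions are
\begin{itemize}
\item[(H1)] $\tau_j\neq\tau_k$ whenever $f_j\neq f_k$;
\item[(H2)] for each alternating triple, the points $(\tau_j,\alpha_j)$, $(\tau_k,\alpha_k)$, $(\tau_l,\alpha_l)$ are not aligned.
\end{itemize}
Note that (H2) holds as soon as $f_j\alpha_j>0$ for all $j$, for instance when all $\gamma_a$ equal $3$. We also call \emph{sonic potential} of a species the value of the electrostatic potential at which Bernoulli's law would make it sonic; see Section~\ref{s:waves}.

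\begin{thm}\label{multi}
Let $n\geq2$ and $\gamma_a\geq1$. Consider a nonconstant, non characteristic periodic traveling wave whose fluxes are nonzero, whose sonic potentials are distinct, and for which no two of the functions $s_j$ are identical. If {\rm(H1)} and {\rm(H2)} hold, then so do both conclusions of Theorem~\ref{main}.
\end{thm}

The proof is by contradiction and gives no lower bound on growth rates. It needs two warm species with inertia, so it does not apply to the limiting models with frozen ions, cold ions or Boltzmann electrons.

\subsection{Periodic waves of Hamiltonian systems}

Traveling waves of the two-fluid system were analyzed by Cordier, Degond, Markowich and Schmeiser \cite{CDMS} for isothermal pressures. Roulley \cite{Ro} constructed global branches of periodic waves for cubic pressures. We know of no earlier theorem on their stability. For the stability of the constant state of the three-dimensional two-fluid Euler--Maxwell system, see \cite{GIP}.

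Instabilities away from the origin of the spectral plane come from collisions of eigenvalues with opposite Krein signatures. Each collision has an index, and a bubble of unstable spectrum opens when this index is nonzero. At small amplitude indices may be expanded. This is done for one collision in \cite{NRS} and, for Stokes waves, in \cite{HY}. Berti, Corsi, Maspero and Ventura \cite{BCMV} treated infinitely many collisions for Stokes waves.

At fixed amplitude the indices of high order are expected to be exponentially small. Rodrigues, Sun and Yang \cite{RSY} recently avoided their evaluation by using analytic dependence on the wave. They proved spectral instability of finite-depth Stokes waves of arbitrary amplitude outside an exceptional set of parameters; see \cite{NL} for the nonlinear counterpart. Continuation in parameters does not show that such a set contains only trivial waves, as is expected in \cite{RSY}.

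Statements on each individual wave are available when the spectral problem reduces to Hill's equation. For superluminal Klein--Gordon waves, open gaps of Hill's operator yield instability \cite{JMMP,MM}, and having only finitely many open gaps is a very rigid property \cite{Ho,GW}. Our strategy is modeled on that rigidity. However, the problem at hand has at least four components. Stability says nothing on collisions with equal signatures, three modes may collide at once, and characteristic speeds may cross.

\subsection{General mechanism}

Consider a system of any size $d$, with spectral parameter $\mu\in\C\setminus\{0\}$,
\begin{equation}\label{ode}
Y'=\cA\,Y,\qquad \cA=\mu A(x)+B(x)+\mu^{-1}C(x),
\end{equation}
and a matrix of signs $F=\diag(f_j)$. The structural assumption is the following.
\begin{itemize}
\item[(H0)] $B=[S,A]$, and $A,S,C$ are real, analytic and $X$-periodic. The matrices $FS$ and $FC$ are symmetric. Moreover $A=\diag(A_j)$, where the functions $A_j$ have no real zero and no two of them are identical.
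\end{itemize}
We set
\begin{equation}\label{tilde}
\widetilde C=C+\tfrac12[B,S]-S',\qquad \tau_j=\int_0^XA_j\,dx,\qquad \alpha_j=\int_0^X\widetilde C_{jj}\,dx,
\end{equation}
which gives a meaning to (H1) and (H2). The Krein signature of mode $j$ is the sign of $f_jA_j$. Let $\cN$ and $\cP$ be the sets of negative and positive modes, and let $\Pi_0$ be the coordinate projector onto $\C^{\cN}$. A \emph{real turning point} is a real zero of $A_j-A_k$ with $j\in\cN$, $k\in\cP$.

There is a unique formal series $\Pi=\sum_{\ell\geq0}\mu^{-\ell}\Pi_\ell(x)$ starting from $\Pi_0$ with $\Pi'=[\cA,\Pi]$ and $\Pi^2=\Pi$, that is,
\begin{equation}\label{rec}
\Pi_\ell'=[A,\Pi_{\ell+1}]+[B,\Pi_\ell]+[C,\Pi_{\ell-1}],\qquad
\Pi_\ell=\sum_{p=0}^{\ell}\Pi_p\Pi_{\ell-p},
\end{equation}
with $\Pi_{-1}=0$. It is the superadiabatic projector of Nenciu \cite{Ne}.

A \emph{complex extension} of \eqref{ode} is a connected Riemann surface that contains a small disc of the $x$-plane centered on the real axis, and to which the forms $A\,dx$, $B\,dx$, $C\,dx$ extend holomorphically. The $\Pi_\ell$ are meromorphic on any complex extension.

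\begin{thm}\label{criterion}
Assume {\rm(H0)}, {\rm(H1)}, {\rm(H2)} and one of the following.
\begin{itemize}
\item[(i)] Some pair $(j,k)\in\cN\times\cP$ has a real turning point, and $\widetilde C_{jk}$ has no real zero.
\item[(ii)] There is no real turning point, and some $\Pi_\ell$ has a pole on some complex extension.
\end{itemize}
Then \eqref{ode} has nonzero bounded solutions for an unbounded set of $\mu$ with $0<|\Re\mu|\leq1$.
\end{thm}

In adiabatic theory it is classical that exponentially small transitions are governed by the nearest complex turning point, under conditions on Stokes lines \cite{JKP}. In (ii), by contrast, the pole may lie anywhere, on any sheet. This is what makes the criterion checkable for all waves at once.

The proof goes as follows. If there is no instability at high frequency, the Floquet projector onto negative modes continues holomorphically through all collisions, except possibly those containing an alternating triple. By (H2) these are so rare that they form a discrete set after rescaling $\mu$. Hence on the real $x$-axis one single holomorphic projector is exponentially close to the truncated formal series, for all arguments of $\mu$. A maximum principle carries this property to any complex extension. Since the exact projector solves a linear equation, it has no pole there, and neither do the $\Pi_\ell$. For \eqref{ep} we find a pole at a sonic state, which the profile reaches only for complex $x$.

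Section~\ref{s:waves} describes wave profiles. Section~\ref{s:prelim} brings the spectral problem to the form \eqref{ode} and reduces Theorem~\ref{main} to Theorem~\ref{multi}. Collisions are studied in Section~\ref{s:cross}. Section~\ref{s:inst} proves Theorem~\ref{criterion} and spectral instability, and Section~\ref{s:nl} proves nonlinear instability. Appendix~\ref{s:app} deals with the formal series.

\section{Periodic waves of arbitrary amplitude}\label{s:waves}

We regard $U_a=J_a/\rho_a$ and $c_a$ as functions of the density, and set
\[
\Psi_a(\rho)=\frac{J_a^2}{2\rho^2}+\int_1^\rho\frac{P_a'(r)}r\,dr,\qquad G_a(\rho)=\frac{J_a^2}\rho+P_a(\rho),
\]
so that $\partial_\rho G_a=\rho\,\partial_\rho\Psi_a=c_a^2-U_a^2$. With $E=-\phi'$, profiles satisfy
\begin{equation}\label{profile}
\Psi_a(\rho_a)+e_a\phi=\mathcal B_a,\qquad \tfrac12E^2=\sum_aG_a(\rho_a)-G_0,
\end{equation}
for some constants $\mathcal B_a$ and $G_0$. In particular $\phi$ is periodic and, for $j=(a,f_j)$,
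\begin{equation}\label{diff}
e_a\,d\phi=(U_a^2-c_a^2)\,d\log\rho_a,\qquad
ds_j=\Big(f_j\frac{\gamma_a-1}2c_a-U_a\Big)d\log\rho_a .
\end{equation}
It follows that
\begin{equation}\label{cubic}
s_j\,ds_j=-e_a\,d\phi\qquad\text{when }\gamma_a=3 .
\end{equation}

Along a non characteristic wave each $\rho_a$ is an analytic function of $\phi$, and $-\phi''=\sum e_a\rho_a(\phi)$. Thus profiles are analytic. A neutral state at rest is a center of this planar equation when $\sum e_a^2\rho_a/(V^2-c_a^2)>0$, and all closed orbits around it are current-free waves. For $n=2$ and $c_1<c_2$, one obtains Langmuir waves when $V>c_2$, and ion-acoustic waves for an interval of speeds $V$ starting at $c_1$.

From now on a wave is periodic, nonconstant and non characteristic.

\begin{lem}\label{l:basic}
For any wave, the $e_a$ take both signs and some species is supersonic. If $n=2$ and species $a$ is supersonic, then $E^2<2\rho_a(U_a^2-c_a^2)$ everywhere.
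\end{lem}

\begin{proof}
The first two claims follow from $\int_0^XE'=0$ and
\[
0<\int_0^X(E')^2=-\int_0^XEE''=\sum_ae_a^2\int_0^X\frac{\rho_aE^2}{U_a^2-c_a^2}.
\]
Let $n=2$ and let $b$ be the other species. Both $\rho_a$ and $G_b$ are increasing functions of $e_a\phi$, the latter because $dG_b=-e_b\rho_b\,d\phi$. At a maximum of $e_a\phi$ one has $E=0$. Hence \eqref{profile} gives
\[
\tfrac12E^2\leq\int_{\rho_a}^{\max\rho_a}(U_a^2-c_a^2)(r)\,dr .
\]
The function $r^2(U_a^2-c_a^2)(r)=J_a^2-r^2P_a'(r)$ decreases. So the integral is less than $\rho_a^2(U_a^2-c_a^2)\int_{\rho_a}^\infty r^{-2}dr=\rho_a(U_a^2-c_a^2)$.
\end{proof}

Assume now that all fluxes are nonzero. Then $\Psi_a$ tends to $+\infty$ at $0$ and at $+\infty$. Its only critical point is a nondegenerate minimum, at which $|U_a|=c_a$. The sonic potential of species $a$ is $(\mathcal B_a-\min\Psi_a)/e_a$. It lies above the range of $\phi$ if $e_a>0$, and below it if $e_a<0$. On the side of the sonic potential that contains this range, the first equation of \eqref{profile} has one subsonic and one supersonic solution.

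Suppose that the sonic potentials are distinct, and let $\phi_-<\phi_+$ be the nearest ones on each side of the range of $\phi$. Over $[\phi_-,\phi_+]$, allow both solutions for the two corresponding species, and keep every other species on its branch. The four resulting arcs join into one closed analytic curve $\mathcal C$ in the space of densities. A local coordinate is $\phi$ inside each arc, and $\rho_b$ at a junction where species $b$ is sonic. At junctions, $d\phi=0$.

\begin{lem}\label{l:sonic}
For each species $a$ there is a point of $\mathcal C$ where exactly one species $b$ is sonic, $e_ae_b<0$, and the right-hand side of the second equation of \eqref{profile} is nonzero.
\end{lem}

\begin{proof}
One of $\phi_\pm$ belongs to a species $b$ with $e_ae_b<0$. The two points of $\mathcal C$ above it differ only by the branch of one species $b'$. Integrating $dG_{b'}=\rho\,d\Psi_{b'}$ from the sonic state of $b'$ shows that, for a given value of $\Psi_{b'}$, $G_{b'}$ is strictly larger on the denser branch. So the right-hand side cannot vanish at both points.
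\end{proof}

\section{Spectral preliminaries}\label{s:prelim}

\subsection{Functional-analytic framework}

For localized perturbations in the co-moving frame, the last equation of \eqref{ep} may be imposed initially and then replaced with $\partial_tE=\sum e_a(J_a-\rho_aU_a)$. The linearized system for $W=((\tilde\rho_a,\tilde u_a)_a,\tilde E)$ reads
\[
\partial_t\tilde\rho_a=-\partial_xq_a,\qquad
\partial_t\tilde u_a=-\partial_xh_a+e_a\tilde E,\qquad
\partial_t\tilde E=-\sum_ae_aq_a,
\]
where $q_a=U_a\tilde\rho_a+\rho_a\tilde u_a$ and $h_a=U_a\tilde u_a+c_a^2\tilde\rho_a/\rho_a$. This defines $L$ on $L^2(\R)^{2n+1}$, with domain $H^1(\R)^{2n}\times L^2(\R)$. The system is symmetrizable hyperbolic, so $L$ generates a group.

In $LW=\lambda W$, with $\lambda\neq0$, set $\mu=-\lambda$ and eliminate $\tilde E=\mu^{-1}\sum e_aq_a$. The constraint $\tilde E'=\sum e_a\tilde\rho_a$ is then automatic. For $j=(a,f_j)$ let $j^*=(a,-f_j)$ and
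\[
\kappa_a=\sqrt{\frac{\rho_a}{c_a}},\qquad
y_j=\frac{\kappa_ah_a+f_jq_a/\kappa_a}{\sqrt2},\qquad
g_j=\frac{e_a\kappa_a}{\sqrt2},\qquad
\beta_a=\frac{\kappa_a'}{\kappa_a}=-\frac{3-\gamma_a}4\,\frac{e_aE}{U_a^2-c_a^2}.
\]
Since $h_a+f_jq_a/\kappa_a^2=s_j(\tilde u_a+f_j\tilde\rho_a/\kappa_a^2)$, one finds
\begin{equation}\label{plasmaode}
y_j'=\frac\mu{s_j}\,y_j+\beta_a\,y_{j^*}+\frac1\mu\,g_j\sum_kf_kg_ky_k .
\end{equation}
This is \eqref{ode} with $A_j=1/s_j$, $C_{jk}=g_jg_kf_k$ and $S_{jj^*}=\beta_a/(A_{j^*}-A_j)$, all other entries of $S$ being zero. Thus (H0) holds when no two $s_j$ are identical. Moreover $\widetilde C_{jj}=f_jg_j^2+\beta_a^2/(A_j-A_{j^*})$ and $A_j-A_{j^*}=-2f_jc_a/(U_a^2-c_a^2)$, so \eqref{tilde} agrees with \eqref{ta}.

By Floquet theory, $\lambda\neq0$ belongs to $\sigma(L)$ exactly when \eqref{plasmaode} has a nonzero bounded solution, that is, when its monodromy matrix has an eigenvalue of modulus one.

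\subsection{The case of two species}

\begin{proof}[Proof that Theorem~\ref{multi} implies Theorem~\ref{main}]
By Lemma~\ref{l:basic}, $e_1e_2<0$ and one flux is nonzero. As $e_1J_1+e_2J_2=0$, both fluxes are nonzero and have the same sign, which we may take positive by reflection. The two sonic potentials lie on opposite sides of the range of $\phi$, so they are distinct.

Suppose that $s_j\equiv s_k$ with $j\neq k$. These modes belong to different species, and the identity holds on all of $\mathcal C$. Where the species of $j$ is sonic one has $ds_k=0$, hence $ds_j=0$, and \eqref{diff} forces its exponent to be $3$. The same is true of the other species. Then \eqref{cubic} gives $e_1=e_2$, which is false.

From $\int_0^X(e_1\rho_1+e_2\rho_2)=0$ and $e_1J_1=-e_2J_2$, the number $\bar\tau=\int_0^Xdx/U_a$ does not depend on $a$. If $f_j=1$ then $0<\tau_j<\bar\tau$. If $f_j=-1$ then $\tau_j>\bar\tau$ or $\tau_j<0$. This proves (H1).

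Finally, the integrand in the formula \eqref{ta} for $\alpha_j$ is positive. This is clear for a subsonic species. For a supersonic one it follows from Lemma~\ref{l:basic} and $(3-\gamma_a)^2\leq8$. Hence $f_j\alpha_j>0$ for all $j$, and (H2) holds.
\end{proof}

\subsection{High-frequency computations}

Until the end of Section~\ref{s:complex} we work with a general system \eqref{ode} satisfying (H0)--(H2). Replacing the unknown $Y$ with $\e^{-S/\mu}Y$ turns $\cA$ into
\begin{equation}\label{gauge}
\mu A+\cR,\qquad \cR=\mu^{-1}\widetilde C+O(\mu^{-2}).
\end{equation}
Let $M(\mu)$ be the monodromy matrix of the new system. Since $FB$ is skew-symmetric while $FA$, $FC$, $FS$ are symmetric,
\begin{equation}\label{sym}
M(-\bar\mu)^*\,F\,M(\mu)=F .
\end{equation}

Set $Z(x)=\int_0^xA=\diag(Z_j(x))$ and $\tau=\diag(\tau_j)$. As $\mu\to\infty$ with $\Re\mu$ bounded, Duhamel's formula shows that the fundamental matrix is $\e^{\mu Z(x)}+O(1/\mu)$ on $[0,X]$, and that
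\begin{equation}\label{mono}
M(\mu)=\e^{\mu\tau}\big(I+\mu^{-1}\Omega(\mu)+O(\mu^{-2})\big),\qquad
\Omega_{jk}(\mu)=\int_0^X\widetilde C_{jk}\,\e^{\mu(Z_k-Z_j)}dx .
\end{equation}
For $j\neq k$, $A_k-A_j$ has finitely many zeros in a period, so $\Omega_{jk}\to0$ by the Riemann--Lebesgue lemma. Therefore
\begin{equation}\label{mono2}
M(\mu)=\diag(m_j(\mu))+o(1/\mu),\qquad m_j(\mu)=\exp(\mu\tau_j+\alpha_j/\mu).
\end{equation}

By (H1), $\tau_j\neq\tau_k$ when $j\in\cN$ and $k\in\cP$. Let $\Lambda_\delta$ be the $\delta$-neighborhood in $\C$ of
\[
\Lambda=\bigcup_{j\in\cN,\ k\in\cP}\frac{2\pi i}{\tau_j-\tau_k}\,\Z .
\]
We fix $\delta$ so small that the components of $\Lambda_\delta$ have diameter less than $1/2$. Outside $\Lambda_\delta$, the corresponding numbers $|1-\e^{\pm\mu(\tau_j-\tau_k)}|$ are bounded away from zero.

We also need bounds on the formal series. They are essentially those of \cite{Ne}, and a proof is given in Appendix~\ref{s:app}.

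\begin{lem}\label{l:formal}
Let $A,B,C$ be holomorphic near a closed disc, with $A$ diagonal. Assume that $\Delta=\prod_{j\in\cN,k\in\cP}(A_j-A_k)^2$ has no zero on the boundary circle. Then \eqref{rec} has a unique meromorphic solution starting from $\Pi_0$. Each $\Delta^\ell\Pi_\ell$ is holomorphic, and $\|\Delta^\ell\Pi_\ell\|\leq K^\ell\ell!$ on the disc for some $K$.
\end{lem}

\section{Collisions in the absence of instability}\label{s:cross}

In this section and in Sections~\ref{s:real}--\ref{s:complex} we assume that the conclusion of Theorem~\ref{criterion} fails:
\begin{equation}\label{stab}
M(\mu)\text{ has no eigenvalue of modulus one if }0<|\Re\mu|\leq1\text{ and }|\mu|\text{ is large.}
\end{equation}

A \emph{splitting} on an open set is a holomorphic family $\Pi(\mu)$ with $\|\Pi-\Pi_0\|<1/2$, which is a spectral projector of $M(\mu)$ whenever $\Re\mu\neq0$. Two commuting projectors at distance less than $1$ are equal. Thus splittings are unique and patch together.

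\subsection{Reduction to clusters}

Let $\epsilon(\omega)>0$, with $\epsilon=o(1/\omega)$, bound the remainder in \eqref{mono2} on $|\mu-i\omega|\leq1$. Choose $R(\omega)\to\infty$ such that $R^{2d^2+2}\epsilon=o(1/\omega)$. By the pigeonhole principle there is
\[
r=r(\omega)=R^{2p+1}\epsilon,\qquad p\in\{0,\dots,d^2\},
\]
such that no distance $|m_j(i\omega)-m_k(i\omega)|$ lies in $(r/R,rR)$. Note that $\epsilon=o(r)$ and $r=o(1/\omega)$.

For large $|\omega|$, the condition $|m_j(i\omega)-m_k(i\omega)|\leq r/R$ is then an equivalence relation on modes. We call its classes \emph{clusters}. The frequency $\omega$ is \emph{resonant} if some cluster contains an alternating triple.

\begin{prop}\label{p:split}
If $|\omega|$ is large and $\omega$ is not resonant, there is a splitting on a neighborhood of the segment $i\omega+(-1,1)$.
\end{prop}

\begin{proof}
Where $|\Re\mu|\geq r/2$, the moduli of $m_j$ and $m_k$, for $j\in\cN$ and $k\in\cP$, differ by at least a fixed multiple of $r$. There a Riesz integral and \eqref{mono2} give a splitting. It remains to consider $\mu=i\omega+rw$ with $|w|<1$.

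Fix a cluster $\cG$, with coordinate projector $Q_\cG$, and let $m_*$ be one of the numbers $m_j(i\omega)$, $j\in\cG$. It has modulus one. For $|w|\leq2$ we have $m_j(\mu)=m_*(1+rw\tau_j+o(r))$ if $j\in\cG$, and $|m_j(\mu)-m_*|/r\to\infty$ otherwise. Let $Q(w)$ be the spectral projector of $M(\mu)$ for its eigenvalues at distance $O(r)$ from $m_*$, and set
\[
H(w)=r^{-1}Q(w)\log(M(\mu)/m_*).
\]
Riesz integrals on a circle of radius comparable to $r$ show that $Q$ and $H$ are holomorphic, with $Q=Q_\cG+o(1)$ and $H=w\tau Q_\cG+o(1)$.

\emph{Step 1: slopes.} We use a variant of Krein's formula for the motion of multipliers \cite{YS}. By \eqref{sym}, $(FH(w))^*=-FH(-\bar w)$. Cauchy's estimate for $\partial_wH$ then gives, on $|w|\leq3/2$,
\[
FH(w)+(FH(w))^*=2\Re w\,\big(F\tau Q_\cG+o(1)\big).
\]
Let $\Re w\neq0$, and let $v$ in the range of $Q$ satisfy $Mv=mv$. Call $\varsigma=\log|m|/\Re\mu$ the \emph{slope} of $m$. The last identity yields
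\[
\varsigma\,\langle v,Fv\rangle=\langle v,F\tau v\rangle+o(1)|v|^2 .
\]
By (H1) and the absence of alternating triples, the sets $\{\tau_j:\ j\in\cG,\ f_j=1\}$ and $\{\tau_j:\ j\in\cG,\ f_j=-1\}$ have disjoint convex hulls. So there is $\tau_*\neq0$, depending only on $\cG$, such that the numbers $f_j(\tau_j-\tau_*)$, $j\in\cG$, all have the same strict sign. Subtracting $\tau_*\langle v,Fv\rangle$, we obtain for some fixed $c_0>0$
\begin{equation}\label{krein}
|\varsigma-\tau_*|\,|\langle v,Fv\rangle|\geq c_0|v|^2 .
\end{equation}
Hence $\varsigma\neq\tau_*$. By \eqref{stab}, also $\varsigma\neq0$. Call $m$ \emph{inner} if its slope lies between $0$ and $\tau_*$. The spectral projector $Q_{\rm in}(w)$ for the inner eigenvalues is thus holomorphic on each of the half-discs $|w|<3/2$, $\pm\Re w>0$.

\emph{Step 2: crossing the axis.} Outside a discrete set of $w$, the eigenvalues, eigenspaces and eigenprojections of $M$ are locally holomorphic. At the remaining points eigenprojections have at most algebraic singularities \cite[Chapter~II]{Ka}.

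Near a nonexceptional point of the imaginary axis, an eigenvalue that is inner on one side satisfies $|\log|m||\leq|\tau_*\Re\mu|$ on that side. It therefore has modulus one on the axis. By reflection, $m(-\bar w)=1/\overline{m(w)}$, so it is inner on both sides. Consequently $Q_{\rm in}$ is meromorphic on $|w|<3/2$.

At such a point of the axis, passing to the limit in \eqref{krein} gives $|\tau_*||\langle v,Fv\rangle|\geq c_0|v|^2$ on the eigenspace. As $M$ is $F$-unitary there, the $F$-orthogonal of this eigenspace is an invariant complement. Hence the eigenprojection $P$ is the $F$-orthogonal projection onto the eigenspace, and
\[
c_0|Pv|^2\leq|\tau_*|\,|\langle Pv,FPv\rangle|=|\tau_*|\,|\langle v,FPv\rangle|\leq|\tau_*|\,|v|\,|Pv| .
\]
So $Q_{\rm in}$ is bounded along the axis, and has no pole.

\emph{Step 3: identification.} Let $\cG'=\{j\in\cG:\ \tau_j(\tau_j-\tau_*)<0\}$. Since $f_j(\tau_j-\tau_*)$ has constant sign, $\cG'$ is either $\cG\cap\cN$ or $\cG\cap\cP$. On $|w|=1$, the eigenvalues of $H$ on the range of $Q$ split into two separated groups: those near $w\tau_j$ with $j\in\cG'$, and the others. At $w=\pm1$ the first group corresponds to the inner eigenvalues. By continuity this holds along both open half-circles. Thus $Q_{\rm in}=Q_{\cG'}+o(1)$ on the circle, and also inside by the maximum principle.

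Summing $Q_{\rm in}$ or $Q-Q_{\rm in}$, as appropriate, over all clusters gives the splitting.
\end{proof}

\subsection{Resonant frequencies}

\begin{lem}\label{l:rare}
There are a sequence of integers $N\to\infty$ and a set $\cE\subset i\R$, without accumulation point in $\C\setminus\{0\}$, with the following property. For each compact $\cK\subset\C\setminus(\cE\cup\{0\})$ and all large $N$ in the sequence, there is a splitting near $N\cK\cap\{|\Re\mu|<1\}$, and it satisfies $\Pi=\Pi_0+O(1/\mu)$.
\end{lem}

\begin{proof}
Fix an alternating triple $(j,k,l)$. By (H2), the vectors $\mathbf t=(\tau_j-\tau_k,\tau_l-\tau_k)$ and $\mathbf a=(\alpha_j-\alpha_k,\alpha_l-\alpha_k)$ are independent. Let $\mathcal S$ be the set of frequencies at which the triple lies in one cluster. For $\omega\in\mathcal S$,
\[
\omega\,\mathbf t-\mathbf a/\omega\in2\pi\Z^2+o(1/\omega).
\]
Take the determinant of two such vectors, with $|\omega|$ and $|\omega'|$ large and comparable. This gives
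\begin{equation}\label{det}
\det(\mathbf t,\mathbf a)\Big(\frac{\omega'}\omega-\frac\omega{\omega'}\Big)\in4\pi^2\Z+o(1).
\end{equation}

By Ascoli's theorem, along a subsequence the distance functions to $\{0\}\cup N^{-1}\mathcal S$ converge locally uniformly, for every alternating triple. If $\xi,\xi'$ are nonzero zeros of one of the limits, then \eqref{det} places $\xi'/\xi-\xi/\xi'$ in a fixed discrete subgroup of $\R$. So these zeros do not accumulate in $\R\setminus\{0\}$. Let $\cE$ consist of the corresponding points $i\xi$, for all triples.

For large $N$, Proposition~\ref{p:split} applies at all points of the strip $|\Re\mu|<1$ within distance $1$ of $N\cK$. The estimate follows from \eqref{mono} outside $\Lambda_\delta$, and from the maximum principle inside.
\end{proof}

From now on $N$ belongs to this sequence.

\section{High-frequency spectral instability}\label{s:inst}

\subsection{Real turning points}\label{s:real}

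We prove Theorem~\ref{criterion} in case (i). Set $\mu_p=2\pi ip/(\tau_k-\tau_j)$. By Lemma~\ref{l:rare}, there are blocks of consecutive positive integers $p$, of length tending to infinity, on which a splitting exists and $\Pi(\mu_p)=\Pi_0+O(1/p)$. Since $\e^{\mu_p\tau_j}=\e^{\mu_p\tau_k}$, the $(j,k)$ entry of $[M,\Pi]=0$ and \eqref{mono} give, on these blocks,
\[
\Omega_{jk}(\mu_p)=\int_0^X\widetilde C_{jk}\,\e^{2\pi ip\vartheta}dx=O(1/p),\qquad \vartheta=\frac{Z_k-Z_j}{\tau_k-\tau_j}.
\]

The integrand is periodic, and $\vartheta$ has critical points. Let $\nu\geq2$ be the largest order of vanishing of $\vartheta-\vartheta(x)$ at a point $x$, and let $x_1,\dots,x_q$ be the points of a period where it is reached. By stationary phase,
\[
\Omega_{jk}(\mu_p)=p^{-1/\nu}\Big(\sum_{\iota=1}^qb_\iota\,\e^{2\pi ip\vartheta(x_\iota)}+o(1)\Big).
\]
Each $\Re b_\iota$ has the sign of $\widetilde C_{jk}$, because $\int_\R\cos(y^\nu)\,dy>0$. So terms with the same frequency cannot cancel, and the mean square of the sum over our blocks has a positive limit. This contradicts the bound $O(1/p)$.\qed

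\subsection{Complex turning points}\label{s:complex}

We turn to case (ii). Set $\Pi^N=\sum_{\ell<N}\mu^{-\ell}\Pi_\ell$. As there is no real turning point, Lemma~\ref{l:formal} gives $K_1$ such that $\|\Pi_\ell\|\leq K_1^\ell\ell!$ on $\R$. We shall use that $\ell!/N^\ell$ is nonincreasing in $\ell$ for $\ell\leq N$.

\begin{lem}\label{l:real}
Let $\cK\subset\C\setminus(\cE\cup\{0\})$ be compact. For large $N$, the equation $\Pi'=[\cA,\Pi]$ has a solution $\Pi(x,\mu)$, holomorphic in $\mu$ near $N\cK$, with the following properties. For $x\in\R$ and $\zeta\in\cK$ one has $\|\Pi(x,N\zeta)\|\leq2$, and
\begin{equation}\label{expo}
\|(\Pi-\Pi^N)(x,N\zeta)\|\leq(2K_1/|\zeta|)^N\qquad\text{if }|\zeta|\geq3K_1 .
\end{equation}
\end{lem}

\begin{proof}
We conjugate all matrices by $\e^{S/\mu}=I+O(1/\mu)$, so as to work with \eqref{gauge}.

Let $\mu\notin\Lambda_\delta$, and let $j,k$ have opposite signatures. The operator $\partial_x-\mu(A_j-A_k)$ on periodic functions has an inverse that is bounded in the supremum norm, uniformly in $\mu$. Indeed $A_j-A_k$ has constant sign, so one may integrate over a period in the direction in which the exponential does not grow, and then divide by $1-\e^{\pm\mu(\tau_j-\tau_k)}$.

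The graph of $\Upsilon(x):\C^\cN\to\C^\cP$ is invariant under the flow when
\begin{equation}\label{ric}
\Upsilon'-\mu(A_{\cP}\Upsilon-\Upsilon A_{\cN})=\cR_{\cP\cN}+\cR_{\cP\cP}\Upsilon-\Upsilon\cR_{\cN\cN}-\Upsilon\cR_{\cN\cP}\Upsilon .
\end{equation}
For large $\mu\notin\Lambda_\delta$, a contraction gives a periodic solution $\Upsilon=O(1/\mu)$, holomorphic in $\mu$. Likewise there is an invariant graph over $\C^\cP$. Let $\Pi(x,\mu)$ project onto the first graph along the second. It is a periodic solution of the required equation, equal to $\Pi_0+O(1/\mu)$.

The projector $\Pi(0,\mu)$ commutes with $M(\mu)$, so it agrees with the splitting wherever both are defined. Lemma~\ref{l:rare}, applied to a slightly larger compact set, therefore continues $\Pi$ to the components of $\Lambda_\delta$ that meet $N\cK$. The bound $\|\Pi\|\leq2$ extends to them by the maximum principle.

Now let $\mu=N\zeta$ with $|\zeta|\geq2K_1$, and put $\eta=N^2(K_1/|\zeta|)^N$. Constants in the rest of this proof may depend on $\cK$. One has $\Pi^N=\Pi_0+O(1/N)$ and, by \eqref{rec},
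\[
(\Pi^N)'-[\cA,\Pi^N]=\mu^{1-N}[A,\Pi_N]-\mu^{-N}[C,\Pi_{N-1}]=O(\eta),\qquad(\Pi^N)^2-\Pi^N=O(\eta).
\]
After conjugation, the periodic matrix $\Theta=\Pi-\Pi^N$ thus satisfies
\[
\Theta'-\mu[A,\Theta]=O(N^{-1}\|\Theta\|_\infty+\eta),\qquad
\Pi_0\Theta+\Theta\Pi_0-\Theta=O(N^{-1}\|\Theta\|_\infty+\eta).
\]
For $\mu\notin\Lambda_\delta$ the first relation controls the off-diagonal blocks of $\Theta$. The second controls the diagonal blocks. Hence $\Theta=O(\eta)$ outside $\Lambda_\delta$. The maximum principle for $\mu^N\Theta$ extends this inside, and \eqref{expo} follows.
\end{proof}

To leave the real axis, we let the spectral parameter depend holomorphically on the position. The argument is in the spirit of Lelong's theory of the growth of entire functions depending on a parameter \cite{LG}.

\begin{proof}[Proof of Theorem~\ref{criterion} in case {\rm(ii)}]
The universal cover of the complex extension carries a nonzero holomorphic form, so it is a disc or the plane, with coordinate $z$. Multiplying $A,B,C$ by $dx/dz$, we rewrite \eqref{ode} and \eqref{rec} in this coordinate, and define $\Delta$ accordingly.

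Let $z_*$ be a pole of some $\Pi_\ell$, and let $\Gamma$ be a compact arc lifting a real interval of the initial disc. Then $z_*\notin\Gamma$. Choose a relatively compact open disc $\mathbb D$ containing $\Gamma$ and $z_*$, with $\Delta\neq0$ on $\partial\mathbb D$. Let $K$ be the constant of Lemma~\ref{l:formal} for this disc.

\emph{Step 1: two bounds.} The function of Lemma~\ref{l:real} solves a linear equation. It therefore extends holomorphically from $\Gamma$ to $\overline{\mathbb D}$, with $\log\|\Pi\|\leq O(|\mu|)$. Set
\[
u_N(z,\zeta)=\frac1N\log\big\|(\Delta(z)\zeta)^N(\Pi-\Pi^N)(z,N\zeta)\big\| .
\]
By Lemma~\ref{l:formal} the matrix inside the norm is holomorphic, and $\|(\Delta\zeta)^N\Pi^N\|\leq N\max(K,|\Delta\zeta|)^N$. Hence, for each admissible $\cK$ and large $N$,
\begin{equation}\label{two}
u_N\leq K_2(1+|\zeta|)\ \text{ on }\overline{\mathbb D}\times\cK,\qquad u_N\leq K_3\ \text{ on }\Gamma\times\cK .
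\end{equation}
The second bound comes from \eqref{expo} when $|\zeta|\geq3K_1$, and from the first bound otherwise. It is essential that $K_2$ and $K_3$ do not depend on $\cK$. We take $K_3\geq2K_2>0$.

\emph{Step 2: choice of the spectral parameter.} Let $\chi$ map $\mathbb D\setminus\Gamma$ conformally onto an annulus $1<|\chi|<\varrho$, with $|\chi|\to1$ at $\partial\mathbb D$ and $\chi(z_*)>1$ real. For a large integer $t$, set $\zeta(z)=\chi(z)^t$.

Let $\mathbb D_t$ be the closed disc $|z-z_*|\leq c_0/t$. If $c_0$ is small, then $|\log(\zeta(z)/\zeta(z_*))|\leq1$ on $\mathbb D_t$, so $\Re\zeta>0$ there. On $\partial\mathbb D_t$, $|\zeta|$ grows exponentially with $t$, while $|\Delta|$ is bounded below by a negative power of $t$. We fix $t$ such that $\Delta$ has no zero in $\mathbb D_t\setminus\{z_*\}$ and
\begin{equation}\label{large}
|\Delta\zeta|\geq\max(2K,\e^{K_3+2})\qquad\text{on }\partial\mathbb D_t .
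\end{equation}

\emph{Step 3: maximum principle.} The set $\cE$ has finitely many points in the annulus $1\leq|\zeta|\leq\varrho^t$. Let $\mathfrak p$ be a polynomial with exactly these zeros and with $|\mathfrak p|\leq1$ on the annulus. For small $\eta>0$, use \eqref{two} with $\cK$ the part of the annulus where $|\mathfrak p|\geq\eta$. The function
\[
u_N(z,\zeta(z))+\frac{K_2(1+\varrho^t)}{|\log\eta|}\,\log|\mathfrak p(\zeta(z))|
\]
is subharmonic on $\{z\in\mathbb D\setminus\Gamma:\ |\mathfrak p(\zeta(z))|>\eta\}$. Its upper limit is at most $2K_2$ at $\partial\mathbb D$, at most $K_3$ at $\Gamma$, and at most $0$ where $|\mathfrak p|=\eta$. So it is at most $K_3$ everywhere.

As $\cE\subset i\R$, the function $\mathfrak p\circ\zeta$ has no zero on $\mathbb D_t$. We may thus fix $\eta$ so small that $u_N(z,\zeta(z))\leq K_3+1$ on $\mathbb D_t$ for all large $N$. With \eqref{large}, this gives
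\begin{equation}\label{final}
\|(\Pi-\Pi^N)(z,N\zeta(z))\|\leq\e^{-N}\qquad\text{on }\partial\mathbb D_t .
\end{equation}

\emph{Step 4: conclusion.} Let $\ell$ be the least index for which $\Pi_\ell$ has a pole at $z_*$. By \eqref{large}, the terms of $\Pi^N$ with index larger than $\ell$ add up to $O(N^{-\ell-1})$ on $\partial\mathbb D_t$. The functions
\[
(N\zeta(z))^\ell\,(\Pi-\Pi^\ell)(z,N\zeta(z))
\]
are holomorphic on $\mathbb D_t$, and by \eqref{final} they converge uniformly on its boundary to $\Pi_\ell$. So all Laurent coefficients of negative order of $\Pi_\ell$ at $z_*$ vanish. This is a contradiction.
\end{proof}

\subsection{Computation at a sonic point}

We return to the plasma.

\begin{prop}\label{p:pole}
Under the assumptions of Theorem~\ref{multi}, there is a complex extension of \eqref{plasmaode} on which some $\Pi_\ell$ has a pole.
\end{prop}

\begin{proof}
Complexify a thin neighborhood of the curve $\mathcal C$, remove the zeros of $\sum G_a-G_0$, and take the universal cover. On this surface \eqref{profile} defines a nowhere vanishing holomorphic $E$, which continues the field from a piece of the wave. The forms
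\[
dx=-\frac{d\phi}E,\qquad A_j\,dx=-\frac{U_a-f_jc_a}{e_aE}\,d\log\rho_a,\qquad\beta_a\,dx=d\log\kappa_a
\]
are holomorphic, and so is $C\,dx$. We thus have a complex extension. Suppose that no $\Pi_\ell$ has a pole on it.

Let $a$ be a supersonic species of the wave. Its two modes have opposite signatures; call them $k\in\cN$ and $k'\in\cP$, and set $D=A_k-A_{k'}$. Let $b$ and a point $z_*$ of the surface be given by Lemma~\ref{l:sonic}. Denote by $l$ the mode of $b$ whose speed vanishes at $z_*$, and by $j$ the other one. Since $f_js_j=|U_b|+c_b$, we have $j\in\cP$. At $z_*$, the numbers $A_k$ and $A_{k'}$ are real, finite, nonzero and distinct.

Say that a function is \emph{flat} if its differential vanishes at $z_*$. The field $E$ and all holomorphic functions of $\phi$ are flat. The charge $E'$ is not flat, since its differential at $z_*$ is $e_b\,d\rho_b\neq0$. Thus, for any holomorphic function $\psi$ of $\phi$,
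\begin{equation}\label{rule}
d\big((E\psi)'\big)=\psi\,e_b\,d\rho_b\qquad\text{at }z_* .
\end{equation}
At $z_*$ the form $C\,dx$ vanishes, $A\,dx$ reduces to its $(l,l)$ entry, and $B\,dx$ reduces to its $(j,l)$ and $(l,j)$ entries. Multiplying the first equation of \eqref{rec} by $dx$ therefore shows that
\begin{equation}\label{flat}
\begin{gathered}
\text{entries of }\Pi_\ell\text{ with no index in }\{j,l\}\text{ are flat,}\\
d(\Pi_\ell)_{kj}=-(\Pi_\ell)_{kl}\,d\log\kappa_b\quad\text{at }z_* .
\end{gathered}
\end{equation}

Write $\Pi_0=\diag(\pi_p)$. By \eqref{rec}, $\Pi_1$ has zero diagonal, has no entry between different species, and satisfies $(\Pi_1)_{kk'}=\beta_a/D$. At the next order,
\begin{equation}\label{pi2}
D\,(\Pi_2)_{kk'}=C_{kk'}+\Big(\frac{\beta_a}D\Big)',\qquad
(\Pi_2)_{pq}=\frac{(\pi_p-\pi_q)\,C_{pq}}{A_p-A_q}\quad\text{for $p,q$ in different species.}
\end{equation}

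\emph{Step 1: $\gamma_a=3$.} One has $\beta_a/D=(3-\gamma_a)E\psi$, where $\psi$ is a function of $\phi$ that is nonzero at $z_*$. By \eqref{flat} and \eqref{pi2}, $(\beta_a/D)'$ is flat. So \eqref{rule} forces $\gamma_a=3$.

\emph{Step 2: $\gamma_b=3$.} By \eqref{pi2}, $(\Pi_2)_{kl}$ vanishes at $z_*$, so $(\Pi_2)_{kj}=f_jg_kg_j/(A_k-A_j)$ is flat. It has no pole, so $A_k\neq A_j$ at $z_*$. By \eqref{diff}, both $d\log A_j$ and $d\log g_j$ equal $\frac{3-\gamma_b}4\,d\log\rho_b$ at $z_*$. Hence
\[
0=d\log(\Pi_2)_{kj}=\frac{3-\gamma_b}4\,\frac{A_k}{A_k-A_j}\,d\log\rho_b ,
\]
and $\gamma_b=3$.

\emph{Step 3: the cubic case.} Now $\beta_a=\beta_b=0$, and $g_k$, $g_{k'}$, $g_j$, $g_l$ are constant. The recursion gives
\[
(\Pi_2)_{kk'}=\frac{C_{kk'}}D,\qquad
(\Pi_3)_{kk'}=C_{kk'}\,E\,\frac{\partial_\phi D}{D^3},\qquad
D\,(\Pi_4)_{kk'}=(\Pi_3)_{kk'}'-[C,\Pi_2]_{kk'} .
\]
In the commutator, all terms with intermediate index other than $l$ are flat, by \eqref{flat}, \eqref{pi2} and the flatness of $A_j$. Whatever the value of $\pi_l$, the remaining ones are
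\[
C_{kl}(\Pi_2)_{lk'}-(\Pi_2)_{kl}C_{lk'}=C_{kl}C_{lk'}\Big(\frac{\pi_l}{A_l-A_{k'}}+\frac{1-\pi_l}{A_l-A_k}\Big)=C_{kk'}f_lg_l^2\,s_l+O(s_l^2).
\]
At $z_*$ one has $ds_l=2f_lc_b\,d\log\rho_b$, so $f_lg_l^2\,ds_l=e_b^2\,d\rho_b$. As $(\Pi_4)_{kk'}$ is flat, \eqref{rule} yields $\partial_\phi D/D^3=e_b$. On the other hand \eqref{cubic} gives $\partial_\phi D=e_a(A_k^3-A_{k'}^3)$. Therefore
\[
\frac{e_b}{e_a}=\frac{A_k^3-A_{k'}^3}{(A_k-A_{k'})^3}>0,
\]
which contradicts $e_ae_b<0$.
\end{proof}

\subsection{Proof of the spectral part of Theorem~\ref{multi}}

A real turning point of \eqref{plasmaode} involves two different species, and for such a pair $\widetilde C_{jk}=g_jg_kf_k$ has no zero. Together with Proposition~\ref{p:pole}, this shows that (i) or (ii) always holds. By Theorem~\ref{criterion} and the symmetry \eqref{sym}, the set $\sigma(L)\cap\{\Re\lambda>0\}$ is unbounded.

Since the components of $\Lambda_\delta$ are bounded, it remains to show that this set lies in $\Lambda_\delta$ outside a bounded region. As $L$ generates a group, $\Re\mu$ is bounded on the spectrum. Let $\Re\mu\neq0$, and let $Y$ be a Floquet solution with multiplier of modulus one and $|Y(0)|=1$. Integrating $\langle Y,FY\rangle'$ over a period gives
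\[
\int_0^X\langle Y,(FA+|\mu|^{-2}FC)Y\rangle\,dx=0 .
\]
If $\mu\notin\Lambda_\delta$, then \eqref{mono} shows that $Y(0)$ is within $O(1/\mu)$ of either $\C^\cN$ or $\C^\cP$. The same then holds for $Y(x)=\e^{\mu Z(x)}Y(0)+O(1/\mu)$ on $[0,X]$. But $FA$ is definite on each of these spaces, so the integral cannot vanish for large $\mu$.\qed

\section{Nonlinear instability}\label{s:nl}

We complete the proof of Theorem~\ref{multi} with a bootstrap of the type used in \cite{GS,FSV}. Let $\sigma_0=\sup\Re\sigma(L)>0$. Unlabeled norms of functions are those of $L^2(\R)$.

First, the resolvent of $L$ is bounded on $\Re\lambda\geq\frac98\sigma_0$. This is clear on compact sets and for large $\Re\lambda$. In the remaining region, the resolvent equation is \eqref{plasmaode} with a source controlled in $L^2$. The fundamental matrix and its inverse are bounded over one period, and by \eqref{mono2} so is $(M-m)^{-1}$, uniformly for $|m|=1$. This gives the bound. By the Gearhart--Pr\"uss theorem \cite{Pr}, a resolvent bound on a half-plane $\Re\lambda\geq\sigma$ in a Hilbert space implies that the semigroup is $O(\e^{\sigma t})$. Hence
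\[
\|\e^{tL}\|\leq K\e^{\frac98\sigma_0t},\qquad t\geq0 .
\]

Next, let $\sigma_1=\frac{19}{20}\sigma_0$. The function $\det(M(-\lambda)-\e^{i\xi X})$ is analytic, and for each real $\xi$ its zeros in $\Re\lambda>0$ are isolated. By Weierstrass preparation there is a nontrivial compact interval $\Xi$ on which a zero $\lambda(\xi)$, with $\Re\lambda(\xi)\geq\sigma_1$, and a Bloch mode $\e^{i\xi x}W_\xi(x)$ depend smoothly on $\xi$. Shrink $\Xi$ so that it is disjoint from $-\Xi$ modulo $2\pi/X$, and set
\[
W_0=\Re\int_\Xi\e^{i\xi x}W_\xi\,d\xi,\qquad\varphi(t)=\|\e^{tL}W_0\| .
\]
Then $W_0\neq0$ belongs to every $H^s$ and satisfies the constraint. By Parseval's identity, $\varphi(s)\leq\e^{-\sigma_1(t-s)}\varphi(t)$ for $s\leq t$.

The nonlinear perturbation $W$ with datum $\varepsilon W_0$ solves a symmetrizable hyperbolic system. It exists as long as $\|W\|_{H^2}\leq\varepsilon_1$, for some fixed small $\varepsilon_1$. During that time, interpolation gives
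\[
\|\partial_tW-LW\|\leq K\|W\|_{W^{1,\infty}}\|W\|\leq K'\|W\|^{5/4}.
\]
Since $\frac54\sigma_1>\frac98\sigma_0$, Duhamel's formula shows that, as long as also $\|W\|\leq2\varepsilon\varphi$,
\[
\|W(t)-\varepsilon\e^{tL}W_0\|\leq K''(\varepsilon\varphi(t))^{5/4}.
\]
Choose $\theta>0$ with $K''\theta^{1/4}\leq1/2$, and define $t_\varepsilon=O(|\log\varepsilon|)$ by $\varepsilon\varphi(t_\varepsilon)=\theta$. Either $\|W\|_{H^2}$ reaches $\varepsilon_1$ before $t_\varepsilon$, or by continuity the estimate holds up to $t_\varepsilon$ and $\|W(t_\varepsilon)\|\geq\theta/2$. This proves the second conclusion with $\varepsilon_0=\min(\varepsilon_1,\theta/2)$.\qed

\appendix
\section{Proof of Lemma~\ref{l:formal}}\label{s:app}

Equation \eqref{ric} with $\cR=B+\mu^{-1}C$ has a formal solution $\Upsilon=O(1/\mu)$, whose coefficients are found successively by dividing by the $A_j-A_k$. The same holds with $\cN$ and $\cP$ exchanged. The formal projector onto the first graph along the second solves \eqref{rec}.

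Conversely, the first equation of \eqref{rec} determines the off-diagonal blocks of $\Pi_{\ell+1}$ from earlier terms. The second determines its diagonal blocks, through
\[
\Pi_{\ell+1}-\Pi_0\Pi_{\ell+1}-\Pi_{\ell+1}\Pi_0=\sum_{p=1}^{\ell}\Pi_p\Pi_{\ell+1-p}.
\]
This proves uniqueness. Each step involves one derivative and one division by some $A_j-A_k$, so by induction $\Delta^\ell\Pi_\ell$ is holomorphic.

For the bound we use Nagumo norms. Take a small closed disc on which $\Delta\neq0$, and let $\mathsf d\leq1$ be the distance to its boundary. Set $n_\ell=\sup\mathsf d^\ell\|\Pi_\ell\|/\ell!$. Cauchy's estimate on circles of radius $\mathsf d/(\ell+1)$ gives $\mathsf d^{\ell+1}\|\Pi_\ell'\|\leq\e\,(\ell+1)!\,n_\ell$. Hence
\[
n_{\ell+1}\leq K_0\Big(n_\ell+n_{\ell-1}+\sum_{p=1}^\ell n_pn_{\ell+1-p}\Big).
\]
So $\sum_{\ell\geq1}n_\ell t^\ell$ is majorized by the solution of $y=K_0\big((t+t^2)(1+y)+y^2\big)$ with $y(0)=0$. That solution is analytic at $0$ by the implicit function theorem. Thus $n_\ell$ grows at most geometrically.

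Covering the boundary circle of the given disc by finitely many such small discs gives the claimed bound on that circle. The maximum principle gives it inside.\qed

\begin{thebibliography}{99}

\bibitem{BCMV} M. Berti, L. Corsi, A. Maspero, P. Ventura, \emph{Infinitely many isolas of modulational instability for Stokes waves}, arXiv:2405.05854.

\bibitem{BD} N. Bottman, B. Deconinck, \emph{KdV cnoidal waves are spectrally stable}, Discrete Contin. Dyn. Syst. 25 (2009).

\bibitem{BdR} E. Bukieda, B. de Rijk, \emph{Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations}, arXiv:2607.08401.

\bibitem{CDMS} S. Cordier, P. Degond, P. Markowich, C. Schmeiser, \emph{Travelling wave analysis of an isothermal Euler--Poisson model}, Ann. Fac. Sci. Toulouse Math. (6) 5 (1996), 599--643.

\bibitem{FSV} S. Friedlander, W. Strauss, M. Vishik, \emph{Nonlinear instability in an ideal fluid}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997).

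\bibitem{GW} F. Gesztesy, R. Weikard, \emph{Picard potentials and Hill's equation on a torus}, Acta Math. 176 (1996).

\bibitem{GIP} Y. Guo, A. D. Ionescu, B. Pausader, \emph{Global solutions of the Euler--Maxwell two-fluid system in 3D}, Ann. of Math. 183 (2016).

\bibitem{GS} Y. Guo, W. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. 48 (1995).

\bibitem{Ho} H. Hochstadt, \emph{On the determination of a Hill's equation from its spectrum}, Arch. Rational Mech. Anal. 19 (1965).

\bibitem{HY} V. M. Hur, Z. Yang, \emph{Unstable Stokes waves}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{JMMP} C. K. R. T. Jones, R. Marangell, P. D. Miller, R. G. Plaza, \emph{Spectral and modulational stability of periodic wavetrains for the nonlinear Klein--Gordon equation}, J. Differential Equations 257 (2014).

\bibitem{JKP} A. Joye, H. Kunz, C.-E. Pfister, \emph{Exponential decay and geometric aspect of transition probabilities in the adiabatic limit}, Ann. Physics 208 (1991).

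\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1976.

\bibitem{LG} P. Lelong, L. Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.

\bibitem{MM} R. Marangell, P. D. Miller, \emph{Dynamical Hamiltonian--Hopf instabilities of periodic traveling waves in Klein--Gordon equations}, arXiv:1407.6652.

\bibitem{Ne} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993), 479--496.

\bibitem{NRS} P. Noble, L. M. Rodrigues, C. Sun, \emph{Spectral instability of small-amplitude periodic waves of the electronic Euler--Poisson system}, arXiv:2210.10118.

\bibitem{NL} \emph{Nonlinear instability of finite-depth Stokes waves of arbitrary amplitude}, preprint, arXiv:2612.48717.

\bibitem{Pr} J. Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. 284 (1984).

\bibitem{RSY} L. M. Rodrigues, C. Sun, Z. Yang, \emph{Spectral instability of finite-depth Stokes waves of arbitrary amplitude}, arXiv:2612.24996.

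\bibitem{Ro} E. Roulley, \emph{Ions-electrons-states for the two-component Vlasov--Poisson equation}, arXiv:2602.09293.

\bibitem{YS} V. A. Yakubovich, V. M. Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.

\end{thebibliography}

\end{document}
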